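# Random walks that satisfy x³ = 1 with positive probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amir, Blachar, Gerasimova and Kozma proved that a finitely generated group is virtually abelian if a random walk on it satisfies $x^2=1$ with positive probability. For $x^3=1$ they obtained a conclusion only when the probability stays close to 1. We prove that any positive probability suffices: the group has a nilpotent subgroup of class at most 2, whose index is bounded in terms of the probability and the number of generators. Consequently the probability of $x^3=1$ always converges, and its limit does not depend on the walk. We also find the sharp thresholds, $2/3$ for finiteness and $7/9$ for exponent 3, and settle the probability-one case of the same authors' theorem on the metabelian law.

## 1. Introduction

Call a probability measure $\mu$ on a finitely generated group $G$ *admissible* if $\mu(1)>0$ and its support generates $G$ as a semigroup. We do not assume symmetry, finite support or any moment condition. Let $R_n$ be a product of $n$ independent samples from $\mu$.

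### Previous results

Amir, Blachar, Gerasimova and Kozma [1] proved the following for symmetric, finitely supported walks.

* If $\limsup \mathbb P(R_n^2=1)>0$, then $G$ is virtually abelian (Theorem 5.1).
* There is a small $\varepsilon>0$ such that $\liminf\mathbb P(R_n^3=1)>1-\varepsilon$ forces $x^3=1$ to hold in $G$ (Theorem 5.6). They expected that their $\varepsilon$ was not optimal and that $\liminf$ could be replaced by $\limsup$.
* For each $\varepsilon>0$, some walk on $F_2\wr\mathbb Z^5$ satisfies the metabelian law with probability at least $1-\varepsilon$ (Theorem 6.3).

Later work gave counterexamples for large odd exponents $k$. Goffer, Greenfeld and Olshanskii [2] (see also [3, 4]) showed that $\mathbb P(R_n^k=1)$ can tend to 1 in a group with a free subgroup. They also showed that it can fail to converge, and that its limit can depend on the walk.

For $x^3=1$ with small positive probability, the results I know of concern compact or finite groups. If the solutions have positive Haar measure, a compact group has an open 2-Engel subgroup (Soleimani Malekan, Abdollahi and Ebrahimi [5]), and a profinite group has an open coset of solutions (Abdollahi and Soleimani Malekan [6]). These theorems do not bound the index, and passing to the profinite completion of a discrete group detects only its finite quotients. For finite groups, Putignano and Vannacci [7] recently bounded the probability of the 2-Engel law from below in terms of that of $x^3=1$.

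### New results

**Theorem A.** *For $d\ge1$ and $\alpha>0$ there is $C(d,\alpha)$ with the following property. Let $k\in\{2,3\}$, let $G$ be a $d$-generated group, and suppose that some admissible walk satisfies*
$$\limsup_{n\to\infty}\mathbb P(R_n^k=1)\ge\alpha .$$
*Then $G$ has a normal subgroup $N$ of index at most $C(d,\alpha)$ which is nilpotent of class at most $k-1$, and some coset of $N$ consists entirely of solutions of $x^k=1$.*

The main case is $k=3$. The case $k=2$ extends [1, Theorem 5.1] to all admissible walks. Taking $\mu$ uniform on a finite group answers [1, Question 1.2] for $x^3$, in the form that allows dependence on the number of generators. To my knowledge the index bound is new even for finite groups.

**Corollary B.** *Let $G$ be any finitely generated group.*

1. *The limit $p(G)=\lim\mathbb P(R_n^3=1)$ exists, is rational, and is the same for all admissible walks.*
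2. *$p(G)>0$ if and only if some coset of a finite-index subgroup consists of solutions of $x^3=1$.*
3. *If $p(G)>2/3$, then $G$ is finite. If $p(G)>7/9$, then $x^3=1$ holds in $G$. Both constants are optimal.*

For the law $x^3=1$ this settles Questions 13.3–13.5 of [1], with answers opposite to those for large odd exponents.

Our last result is elementary and independent of the others. It concerns the case $\varepsilon=0$ of [1, Theorem 6.3].

**Theorem C.** *Let $X_n,Y_n,Z_n,W_n,T_n$ be independent copies of an admissible walk on $G$.*

1. *If $\limsup\mathbb P\big([[X_n,Y_n],[Z_n,W_n]]=1\big)=1$, then $G$ is metabelian.*
2. *If $G=H\wr\mathbb Z^5$ with $H$ finitely generated, and $\mu$ is finitely supported, then*
$$\mathbb P\big([[X_n,Y_n],[Z_n,W_n]^{T_n}]=1\big)=1-O(n^{-1/2}).$$

Both words define the variety of metabelian groups, and in (2) one may take $H=F_2$.

### Sharpness

Let $\omega=e^{2\pi i/3}$. Let $N=\mathbb Z[\omega]^3$ with the product
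$$(u,v,z)(u',v',z')=(u+u',\,v+v',\,z+z'+uv').$$
The automorphism $\theta(u,v,z)=(\omega u,\omega v,\omega^2z)$ satisfies $g\,\theta(g)\,\theta^2(g)=1$ for all $g\in N$. Hence every element of $N\rtimes\langle\theta\rangle$ outside $N$ has order 3. This group is infinite, has $p=2/3$, and is not virtually abelian. So class 2 and the constant $2/3$ are optimal.

The group $\big(\mathbb Z[\omega]/(1-\omega)^3\big)\rtimes\langle\omega\rangle$ has $p=\frac23+\frac19=\frac79$.

The index in Theorem A must depend on $d$. In the free group of exponent 3 and rank $d$, a subgroup of index at most $3^{d-3}$ contains three members of a free generating set, and so has class 3.

### Method

We first replace the walk by a density condition that can be tested against *any* finitely supported measure (§3). We then apply one commutator identity (§4) with suitably chosen measures. With Fourier analysis, the identity handles finite groups (§5). In general it shows that almost-centralizers of subgroups are almost normal (§6), and from this we deduce that $G$ is residually finite (§7).

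## 2. Notation and quoted results

Write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}h^{-1}gh$. Put $A_k=\{g\in G:g^k=1\}$ and $A=A_3$. "Bounded" means bounded in terms of $d$ and $\alpha$.

Let $G(q)$ be the intersection of all subgroups of index at most $q$. It is characteristic. If $G$ is $d$-generated, its index is at most a function of $d$ and $q$. Two subgroups are *commensurable* if their intersection has finite index in both.

We use the following results.

* **(F1)** (Tointon [8, Theorem 1.11].) For a finitely generated group $\Gamma$ and $\varepsilon>0$, there is a finitely supported probability measure giving every coset of every subgroup $H$ mass at most $1/[\Gamma:H]+\varepsilon$. A sufficiently long lazy simple random walk works.
* **(F2)** (B. H. Neumann [9].) No group is a finite union of cosets of infinite-index subgroups.
* **(F3)** (Schlichting [10], Bergman–Lenstra [11].) If $U\le S$ and $\sup_{y\in S}[U:U\cap yUy^{-1}]<\infty$, then $U$ is commensurable with a normal subgroup of $S$.
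* **(F4)** (Jordan's theorem.) A finite subgroup of $GL_n(\mathbb C)$ has an abelian subgroup of index at most a function of $n$.
* **(F5)** (Roth [12].) For $\beta>0$ and all large $L$, every subset of $[L]=\{1,\dots,L\}$ of density at least $\beta$ contains a nonconstant three-term arithmetic progression.
* **(F6)** (Levi; see [13, 12.3.6].) If every element of a group commutes with all its conjugates, then the group has class at most 3 and satisfies $[[a,b],c]^3=1$.
* **(F7)** (See [13, 14].) A finitely generated virtually nilpotent group is residually finite and has a torsion-free nilpotent normal subgroup of finite index. A finitely generated torsion-free nilpotent group has a central series with infinite cyclic factors, and its elements have unique Mal'cev coordinates $e(t)=e_1^{t_1}\cdots e_h^{t_h}$, $t\in\mathbb Z^h$. The coordinates of products and powers are rational polynomials in the coordinates of the factors and in the exponent.
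* **(F8)** (Laffey [15].) In a finite group not satisfying $x^3=1$, at most $7/9$ of the elements are solutions.

We also use the following consequence of Jensen's inequality. Suppose an event $E(\xi,\eta)$ has probability $p$, where $\xi$ and $\eta$ are independent. If we replace $\xi$ by $q$ independent copies $\xi_i$, then all the events $E(\xi_i,\eta)$ occur together with probability at least $p^q$. This *duplication* can be applied to several variables in turn.

## 3. From random walks to translates

For $B\subseteq G$ put
$$\sigma(B)=\inf_\nu\ \max_{x\in G}\ \nu\{g: gx\in B\},$$
where $\nu$ ranges over finitely supported probability measures on $G$. This is the right Solecki density [16].

**Lemma 3.1.** *If $B$ is invariant under conjugation, then every admissible walk satisfies $\limsup\mathbb P(R_n\in B)\le\sigma(B)$.*

*Proof.* Fix $\nu$. By admissibility there is $l\ge 1$ with $\operatorname{supp}\nu\subseteq\operatorname{supp}\mu^{*l}$. Put
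$$p_n=\mathbb P(R_n\in B),\qquad h_n(g)=\mathbb P(gR_{n-l}\in B).$$
Let $b_1,\dots,b_r$, with $r=\lfloor n/l\rfloor$, be the products of consecutive disjoint blocks of $l$ increments.

If $R_n=Pb_iQ$, then $R_n$ is conjugate to $b_iQP$. The product $QP$ has law $\mu^{*(n-l)}$ and is independent of $b_i$. Hence $\mathbb E[1_B(R_n)\mid b_i]=h_n(b_i)$.

The spaces of mean-zero functions of the different $b_i$ are mutually orthogonal. Bessel's inequality therefore gives
$$r\sum_g\mu^{*l}(g)\,(h_n(g)-p_n)^2\le1 .$$
So $h_n(g)-p_n\to0$ for each $g\in\operatorname{supp}\nu$, and
$$p_n+o(1)=\sum_g\nu(g)h_n(g)=\mathbb E\,\nu\{g:gR_{n-l}\in B\}\le\max_x\nu\{g:gx\in B\}.\qquad\square$$

We prove Theorem A under the hypothesis $\sigma(A_k)\ge\alpha$. This hypothesis passes to quotients, by lifting $\nu$. In a finite group it implies $|A_k|\ge\alpha|G|$, by taking $\nu$ uniform.

## 4. Two identities

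Given $t\in A$, write $g'=tgt^{-1}$. Then $(gt)^3=gg'g''$.

**Lemma 4.1.** *If $t,\ at,\ a^{-1}t\in A$, then $a$ commutes with $tat^{-1}$, and $a^it\in A$ for all $i\in\mathbb Z$.*

*Proof.* We have $aa'a''=1$. Inverting the corresponding equation for $a^{-1}$ gives $a''a'a=1$. Thus $aa'=a'a$ and $a''=(aa')^{-1}$, so $a^i(a')^i(a'')^i=1$. $\square$

The commutation statement is classical; compare [1, §5.2]. Since $A$ is conjugation-invariant, the lemma has the following consequence. If $ga^ih\in A$ for three consecutive terms $i$ of an arithmetic progression, then this holds along the whole two-sided progression.

**Lemma 4.2.** *Suppose $X_i\,y\,Z_j\,x\in A$ for all $i,j\in\{0,1\}$. Put*
$$a=X_0^{-1}X_1,\qquad c=Z_1Z_0^{-1},\qquad w=Z_0xX_0 .$$
*Then*
$$[c,(a^y)^{-1}]^{wy}=[c^{-1},waw^{-1}].\tag{1}$$

*Proof.* Put $p=a^y$ and $t=wy$. Conjugating the four given elements by $X_0y$ shows that $t,pt,ct,pct\in A$. Hence
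$$p''=(pp')^{-1},\qquad c''=(cc')^{-1},\qquad pc\,p'c'=(p''c'')^{-1}=cc'pp'.$$
Therefore
$$[c,p^{-1}]=c^{-1}pcp^{-1}=c'(pp')(c')^{-1}(pp')^{-1}=[(c')^{-1},p'']=t\,[c^{-1},p']\,t^{-1}.$$
Finally, $p'=waw^{-1}$. $\square$

The point of (1) is that its right side does not involve $y$.

## 5. Finite groups

The next estimate is of the kind used in Gowers's work on quasirandom groups [17]. Expectations are uniform, and $\|f\|_2^2=\mathbb E_y\|f(y)\|^2$.

**Lemma 5.1.** *Let $\rho$ be a finite-dimensional unitary representation of a finite group $G$, all of whose irreducible constituents have dimension at least $D$. For functions $f,g$ from $G$ to the representation space,*
$$\big|\mathbb E_{y,w}\langle\rho(w^{-1})f(y),\ \rho(y)g(w)\rangle\big|\le\|f\|_2\|g\|_2/D .$$

*Proof.* By orthogonal decomposition and Cauchy–Schwarz, we may assume that $\rho$ is irreducible, of dimension $n\ge D$. The expectation equals $\sum_{i,j,k}\xi_{ijk}\eta_{ijk}$, where
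$$\xi_{ijk}=\mathbb E_y f_j(y)\overline{\rho_{ik}(y)},\qquad \eta_{ijk}=\mathbb E_w\rho_{ij}(w^{-1})\overline{g_k(w)} .$$
The functions $\sqrt n\,\rho_{ij}$ are orthonormal. Hence $\sum|\xi_{ijk}|^2\le\|f\|_2^2/n$ and $\sum|\eta_{ijk}|^2\le\|g\|_2^2/n$. Apply Cauchy–Schwarz. $\square$

**Proposition 5.2.** *There is $q_0=q_0(d,\alpha)$ such that every finite $d$-generated group with $|A|\ge\alpha|G|$ has a nilpotent subgroup of class at most 4 and index at most $q_0$.*

*Proof.* Let $D=2/\alpha^4$. Let $N$ be the intersection of the kernels of all irreducible representations of dimension at most $D$.

*Step 1.* For independent uniform $X,y,Z,x$, we have $XyZx\in A$ with probability at least $\alpha$. Duplicate $X$ and $Z$ and apply Lemma 4.2. The resulting $a,c,y,w$ are independent and uniform, and (1) holds with probability at least $\alpha^4$.

Put $u(y)=[c,(a^y)^{-1}]$ and $v(w)=[c^{-1},waw^{-1}]$. Let $\pi$ be the representation on $\ell^2(G)$ given by $\pi(g)\delta_u=\delta_{gug^{-1}}$, where the $\delta_u$ are orthonormal. Then
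$$\mathbb E\,\langle\pi(w^{-1})\delta_{u(y)},\ \pi(y)\delta_{v(w)}\rangle\ge\alpha^4 .$$
Let $P$ be the orthogonal projection onto the $N$-invariant vectors. It commutes with $\pi$, and every constituent of $\ker P$ has dimension greater than $D$. Applying Lemma 5.1 on $\ker P$ for each $a,c$ gives
$$\mathbb E\,\langle\pi(w^{-1})P\delta_{u(y)},\ \pi(y)P\delta_{v(w)}\rangle\ge\alpha^4/2 .$$
We have $\pi(yn)P=\pi(y)P$ for $n\in N$. So we may replace $\delta_{u(y)}$ here by $f(y)=\mathbb E_{n\in N}\delta_{u(yn)}$. It follows that $\mathbb E\|f(y)\|\ge\alpha^4/2$, and hence, for uniform $n\in N$,
$$\mathbb P\big(u(y)=u(yn)\big)=\mathbb E\|f(y)\|^2\ge\beta:=\alpha^8/4 .$$
With $b=a^y$, the equation $u(y)=u(yn)$ says that $b^{-1}b^n$ commutes with $c$. Thus, for independent uniform $b,c\in G$ and $n\in N$,
$$\mathbb P\big([[b,n],c]=1\big)\ge\beta.\tag{2}$$

*Step 2.* We now count centralizers, as in [8, §2] and [1, §4]. Let $H=G(q)$, where $q\ge4/\beta$ is bounded and exceeds the Jordan constants of (F4) in dimensions at most $D$. Then $[H,H]\le N$. Put
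$$K=C_G(H),\qquad N_1=\{n\in N:[h,n]\in K\text{ for all }h\in H\}.$$
Both are normal subgroups of $G$. We use twice the fact that a subgroup not containing $H$ has index greater than $4/\beta$.

If $[b,n]\notin K$, its centralizer does not contain $H$. So (2) gives $\mathbb P([b,n]\in K)\ge3\beta/4$.

If $n\notin N_1$, the subgroup $\{b:[b,n]\in K\}$ does not contain $H$. So $\mathbb P(n\in N_1)\ge\beta/2$, that is, $|N/N_1|\le2/\beta$.

Hence $H_1=C_H(N/N_1)$ has bounded index in $G$. It has class at most 4, because
$$[H_1,H_1]\le N,\qquad [N,H_1]\le N_1,\qquad [N_1,H_1]\le K,\qquad [K,H_1]=1.\qquad\square$$

## 6. Almost-centralizers are almost normal

In §§6–7, $G$ is $d$-generated with $\sigma(A)\ge\alpha$, and $m$ is a fixed integer greater than $32/\alpha^8$.

**Proposition 6.1.** *Let $V\le G$ be any subgroup. Define a subgroup $U$ and a function $\ell$ on $G$ by*
$$U=\{g\in G:[V:C_V(g)]<\infty\},\qquad \ell(y)=[U:U\cap yUy^{-1}].$$

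1. *There is a finite set $F\subseteq G$ such that for every $y\in G$, some $f\in F$ satisfies $\ell(yf)\le m$.*
2. *The set $S=\{y:\ell(y)<\infty\}$ is a finite-index subgroup containing $U$, and $U$ is commensurable with a normal subgroup of $S$.*

*Proof of (1).* Suppose not. Then for every finite $F$ there is $y$ such that $\ell>m$ throughout $yF$. Let $n=\lceil2/\alpha^2\rceil$.

*Choice of measures.* Working downwards from $j=n$, we choose probability measures $\nu_j$ with finite supports $S_j\subseteq U$, finite sets $\mathcal Y_j\subseteq G$, and elements $y_j$. Start with $\nu_n$ the point mass at 1 and $\mathcal Y_n=\varnothing$. For $1\le j<n$, choose $y_{j+1}$ so that $\ell>m$ throughout
$$\mathcal Y_j:=y_{j+1}S_{j+1}\big(\{1\}\cup\mathcal Y_{j+1}\big).$$
Thus $\mathcal Y_j$ consists of all products $y_{j+1}s_{j+1}\cdots y_ks_k$ with $j<k\le n$ and $s_i\in S_i$.

Take a finitely generated subgroup of $U$ that meets at least $m+1$ left cosets of each $U\cap YUY^{-1}$, $Y\in\mathcal Y_j$. Applying (F1) to it gives a measure $\nu_j$ such that, for independent $s,s'\sim\nu_j$,
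$$\mathbb P\big((s^{-1}s')^Y\in U\big)\le1/m\qquad\text{for all }Y\in\mathcal Y_j.\tag{3}$$

Once all these choices are made, put $V_0=C_V(S_1\cup\dots\cup S_n)$. It has finite index in $V$. Consider the finite set
$$\mathcal E=\{(s^{-1}s')^Y:\ 1\le j\le n,\ s,s'\in S_j,\ Y\in\mathcal Y_j\}\setminus U .$$
Each $e\in\mathcal E$ has a centralizer of infinite index in $V_0$. By (F2) we can successively choose $z_1,\dots,z_m\in V_0$ so that
$$z_iz_l^{-1}\text{ commutes with no element of }\mathcal E\qquad(i\ne l).\tag{4}$$

*Use of the density hypothesis.* Let $s_j\sim\nu_j$, and let $z=z_i$ with $i$ uniform in $[m]$, all independently. Put
$$g_j=s_1y_2s_2\cdots y_js_j\,z\qquad(1\le j\le n).$$
Apply $\sigma(A)\ge\alpha$ to the average of the laws of the $g_j$. We obtain $x\in G$ such that the events $E_j=\{g_jx\in A\}$ satisfy $\sum_j\mathbb P(E_j)\ge\alpha n$.

By Cauchy–Schwarz, $\sum_{j,k}\mathbb P(E_j\cap E_k)\ge\alpha^2n^2$. The diagonal terms contribute at most $n\le\alpha^2n^2/2$. So $\mathbb P(E_j\cap E_k)\ge\alpha^2/2$ for some $j<k$.

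Write $g_j=ps_jz$ and $g_k=ps_jYz$, where $p,s_j,Y,z$ are independent and $Y\in\mathcal Y_j$. Duplicate $s_j$ into $s,s'$ and $z$ into $z,z'$. With probability at least $\alpha^8/16$, the hypothesis of Lemma 4.2 holds for
$$X_0=ps,\qquad X_1=ps',\qquad Z_0=z,\qquad Z_1=z',$$
both with $y=1$ and with $y=Y$.

On this event, $a=s^{-1}s'$ commutes with $c=z'z^{-1}\in V_0$. So (1) with $y=1$ shows that the right side of (1) is trivial. Then (1) with $y=Y$ shows that $c$ commutes with $a^Y$.

By (4), either $z$ and $z'$ were given the same index, or $a^Y\in U$. By (3), this has probability at most $2/m<\alpha^8/16$, a contradiction.

*Proof of (2).* The number $\ell(y)$ counts the left cosets of $U$ in $UyU$, so $\ell(yz)\le\ell(y)\ell(z)$. Thus $S$ is a submonoid containing $U$.

Define a preorder on $G$ by $g\preceq h$ if $g^{-1}h\in S$. By (1), every $g\in G$ satisfies $g\preceq f$ for some $f\in F$. Choose $f_0$ maximal in the finite preordered set $F$. For $s\in S$ we have $f_0\preceq f_0s\preceq f$ for some $f\in F$. Maximality gives $f\preceq f_0$, so $f_0s\preceq f_0$ and $s^{-1}\in S$. Hence $S$ is a subgroup. It has finite index, since $G=SF^{-1}$.

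If $y\in S$ and $\ell(yf)\le m$, then $f\in S$ and $\ell(y)\le m\,\ell(f^{-1})$. As $F$ is finite, $\sup_S\ell<\infty$. Now apply (F3). $\square$

## 7. Residual finiteness

Let $R$ be the intersection of all finite-index subgroups of $G$. By Proposition 5.2, the image of $G(q_0)$ in every finite quotient of $G$ has class at most 4. In terms of the lower central series,
$$\gamma_5\big(G(q_0)\big)\le R.\tag{5}$$
In particular $G/R$ is virtually nilpotent. We shall prove that $R=1$.

**Lemma 7.1.** *For all $s,t\in G$, the subgroup $O_t(s)=\langle s^{t^i}:i\in\mathbb Z\rangle$ is finitely generated.*

*Proof.* Let $e\ge1$ and $r=[s,t^e]$. Then $s^{t^{i+e}}=s^{t^i}r^{t^i}$ for all $i$. So $O_t(s)$ is generated by $O_t(r)$ and the elements $s^{t^i}$ with $0\le i<e$. It therefore suffices to find $e$ such that $O_t(r)$ is finitely generated.

Apply Proposition 6.1 with $V=\langle t\rangle$. Then $t\in U$, and every element of $U$ has finitely many conjugates under $\langle t\rangle$.

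If $s\in S$, then $(t^e)^s\in U$ for some $e\ge1$. Hence $r=(t^{-e})^st^e\in U$, and $O_t(r)$ is finitely generated.

For general $s$, choose $e$ so that $t^e$ lies in the normal core of $S$. Then $r\in S$, and the previous case applies to $r$. $\square$

**Lemma 7.2.** *$R$ is finitely generated and has no proper subgroup of finite index.*

*Proof.* Finite generation follows by the argument of Milnor and Rosset [18]. By (F7) there is a series $G_0\rhd G_1\rhd\dots\rhd G_h=R$ with infinite cyclic factors and $[G:G_0]<\infty$. If $G_i$ is finitely generated, write $G_i=\langle t,s_1,\dots,s_r\rangle$ with all $s_j\in G_{i+1}$. Then $G_{i+1}$ is generated by the subgroups $O_t(s_j)$, so it is finitely generated by Lemma 7.1. By induction, $R$ is finitely generated.

Suppose $R$ has a proper subgroup of finite index $q$. Then $R/R(q)$ is a nontrivial finite normal subgroup of $G/R(q)$. Its centralizer has finite index and is a central extension of a virtually nilpotent group. So $G/R(q)$ is virtually nilpotent, hence residually finite. This contradicts the definition of $R$. $\square$

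Suppose from now on that $R\ne1$. Being finitely generated, $R$ has a simple quotient $Q=R/K$. A bar denotes the image in $Q$ of an element or subset of $R$. We do not assume that $K$ is normal in $G$.

Every proper subgroup of $R$ or of $Q$ has infinite index. In particular $Q$ is an infinite simple group, so its centre is trivial.

**Lemma 7.3.** *If $V\le R$ and $\overline V$ is infinite, then $|\overline{C_R(V)}|\le m$.*

*Proof.* Take $U,F,S$ from Proposition 6.1, and let $M\trianglelefteq S$ be commensurable with $U$. Put $W=U\cap R$, which contains $C_R(V)$.

Since $S$ has finite index, $R\le S$. So $M\cap R$ is normal in $R$, and its image in $Q$ is $1$ or $Q$. This image is commensurable with $\overline W$. Hence $\overline W$ is finite or equal to $Q$.

Suppose $\overline W=Q$, and lift a finite generating set of $Q$ to $W$. A finite-index subgroup of $V$ centralizes these lifts. Its image in $Q$ is then infinite and central, which is impossible. So $\overline W$ is finite.

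For $f\in F\cap S$, the subgroup $fWf^{-1}\le R$ is commensurable with $W$. Therefore
$$\Psi=\bigcup_{f\in F\cap S}\overline{fWf^{-1}}$$
is finite.

Suppose $|\overline W|>m$. Given $y\in R$, choose $f\in F$ with $\ell(yf)\le m$; then $f\in S$. The subgroup $W\cap(yf)W(yf)^{-1}$ has index at most $m$ in $W$. So it contains an element $w$ with $\bar w\ne1$, and this element satisfies $\bar w^{\bar y}\in\Psi$.

Thus $Q$ is covered by the finitely many sets $\{g:\varphi^g=\psi\}$, where $\varphi\in\overline W\setminus\{1\}$ and $\psi\in\Psi$. Each is empty or a coset of the proper subgroup $C_Q(\varphi)$. This contradicts (F2). $\square$

**Proposition 7.4.** *$R=1$.*

*Proof.* We continue to assume $R\neq1$. Choose $\varepsilon>0$ with $(m^2+3)\varepsilon<\alpha^{4(m+1)}$. By (F1), there is a finitely supported measure $\nu$ on $R$ giving every coset of every proper subgroup mass at most $\varepsilon$. Let
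$$\tau=(X_0,X_1,y_0,y_1,Z_0,\dots,Z_m)$$
have independent entries with law $\nu$. Put
$$a=X_0^{-1}X_1,\qquad u_k(y)=[Z_kZ_0^{-1},(a^y)^{-1}]\qquad(0\le k\le m).$$

Call $\tau$ *good* if the $m+1$ elements $\overline{u_k(y_0)}$ are distinct. The $k$th and $l$th of them coincide exactly when $\overline{Z_kZ_l^{-1}}$ centralizes $\overline{a^{y_0}}$. We have $\mathbb P(\bar a=1)\le\varepsilon$, and otherwise that centralizer is proper. Hence
$$\mathbb P(\tau\text{ is not good})\le(1+m^2)\varepsilon.\tag{6}$$

Define
$$T_\tau=\{h\in R:\ u_k(y_0)^h=u_k(y_1)\text{ for all }k\}.$$
This set is empty or a coset of $V_\tau=C_R(u_0(y_0),\dots,u_m(y_0))$. If $\tau$ is good, then $|\overline{C_R(V_\tau)}|>m$, so $\overline{V_\tau}$ is finite by Lemma 7.3. Since $\tau$ takes finitely many values, the set
$$\Phi=\bigcup_{\tau\text{ good}}\overline{T_\tau}\subseteq Q$$
is finite.

Now use (F1) again. Let $r$ be a finitely supported random element of $R$, independent of $\tau$, whose law gives every coset of every proper subgroup mass at most $\varepsilon/(|\Phi|+1)$.

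Apply $\sigma(A)\ge\alpha$ to the law of $X_0y_0Z_0r$, and duplicate the first three factors. We obtain $x\in G$ such that, with probability at least $\alpha^{4(m+1)}$,
$$X_i\,y_j\,Z_k\,rx\in A\qquad\text{for all }i,j\in\{0,1\},\ 0\le k\le m.\tag{7}$$
Put
$$w=Z_0rxX_0,\qquad h=wy_0y_1^{-1}w^{-1}.$$
Since $R$ is normal in $G$, we have $h\in R$. On the event (7), Lemma 4.2 gives $u_k(y_0)^{wy_0}=u_k(y_1)^{wy_1}$ for every $k$, so $h\in T_\tau$. Thus (7) implies that $\tau$ is not good or $\bar h\in\Phi$.

To estimate $\mathbb P(\bar h\in\Phi)$, write
$$h=(Z_0r)\,g\,(Z_0r)^{-1},\qquad g=(xX_0)\,y_0y_1^{-1}\,(xX_0)^{-1}\in R .$$
We have $\bar g=1$ exactly when $y_0y_1^{-1}$ lies in the proper subgroup $K^{xX_0}$ of $R$. Conditioning on $X_0$ and $y_1$ shows that this has probability at most $\varepsilon$.

Now fix $\tau$ with $\bar g\ne1$. For each $\varphi\in\Phi$, the set of $r$ with $\bar h=\varphi$ is empty or a coset of the preimage of $C_Q(\bar g)$, which is a proper subgroup. So the conditional probability that $\bar h\in\Phi$ is at most $\varepsilon$.

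Hence $\mathbb P(\bar h\in\Phi)\le2\varepsilon$. Together with (6), this bounds the probability of (7) by $(m^2+3)\varepsilon$, a contradiction. $\square$

## 8. Proof of Theorem A

By Lemma 3.1, $\sigma(A_k)\ge\alpha$.

### The case k = 3

By (5) and Proposition 7.4, $G(q_0)$ is nilpotent of class at most 4. It has bounded index, and so a bounded number of generators. There is therefore an epimorphism $\phi:\Gamma\to G(q_0)$, where $\Gamma$ is a finitely generated free nilpotent group depending only on $d$ and $\alpha$. Fix Mal'cev coordinates $e(t)$, $t\in\mathbb Z^h$, on $\Gamma$.

*Step 1: a lattice of solutions.* There is a box $[L_1]\times\dots\times[L_h]$, depending only on $h$ and $\alpha$, in which every subset of density at least $\alpha$ contains a product of $h$ nonconstant three-term progressions.

To see this, choose $L_1$ by (F5) for density $\alpha/2$. A proportion at least $\alpha/2$ of the lines in the first direction have density at least $\alpha/2$. So one fixed progression occurs in a proportion at least $\alpha/(2L_1^2)$ of these lines. Now induct on $h$.

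Apply $\sigma(A)\ge\alpha$ to the law of $\phi(e(t))$, with $t$ uniform in this box. For some $x$, the set
$$\{t\in\mathbb Z^h:\phi(e(t))x\in A\}$$
contains such a product of progressions. Apply the consequence of Lemma 4.1 in one coordinate at a time. The set then contains $v+q\mathbb Z^h$ for some $v$, where $q=(\max_i L_i)!$.

*Step 2: a coset of solutions.* Let $\mathcal M$ be the additive group generated by the left translates of the coordinate functions $t_i:\Gamma\to\mathbb Z$. By (F7), it consists of integer-valued polynomials of bounded degree, so it is finitely generated.

Let $\Gamma_1$ be the kernel of the action of $\Gamma$ on the finite group $\mathcal M/q\mathcal M$. It has bounded index, and $t_i(\gamma g)\equiv t_i(g)\pmod q$ for $\gamma\in\Gamma_1$ and $g\in\Gamma$. Hence $\phi(\Gamma_1)\,\phi(e(v))\,x\subseteq A$.

Let $N_1$ be the normal core of $\phi(\Gamma_1)$ in $G$, and put $z=\phi(e(v))x$. Then $N_1$ has bounded index and $N_1z\subseteq A$.

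*Step 3: class two.* This step is standard for splitting automorphisms of order 3. Let $a,n\in N_1$. By Lemma 4.1, for each $y\in N_1z$ the element $a$ commutes with $yay^{-1}$, and hence also with $y^{-1}ay$.

Put $b=nan^{-1}$. Taking $y=zn$ and $y=n^{-1}z$ shows that $a$ commutes with $zbz^{-1}$ and $z^{-1}bz$. Since
$$b\,(zbz^{-1})(z^{-1}bz)=(bz)^3=1,$$
it follows that $a$ commutes with $b$. So (F6) applies to $N_1$.

In a group of class at most 3, the commutator $[[a,b],c]$ is multiplicative in each variable. By (F6), the subgroup $N=\langle n^3:n\in N_1\rangle$ therefore has class at most 2. It is normal in $G$. Its index is bounded, since $N_1/N$ has boundedly many generators, exponent dividing 3 and class at most 3. Finally, $Nz\subseteq A$.

### The case k = 2

Take $\nu$ on $G$ from (F1) with $\varepsilon=\alpha^4/8$. Apply $\sigma(A_2)\ge\alpha$ to $\nu*\nu$ and duplicate both factors. For some $x$, with probability at least $\alpha^4$ all four elements $X_iZ_jx$ lie in $A_2$.

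With $a,c,w$ as in Lemma 4.2, this says that $w,aw,cw,acw\in A_2$. So $w$ inverts $a$, $c$ and $ac$, which forces $[a,c]=1$.

Let $H=G(\lceil4/\alpha^4\rceil)$. If $a\notin C_G(H)$, then $C_G(a)$ has index greater than $4/\alpha^4$. Hence
$$\alpha^4\le\mathbb P([a,c]=1)\le\Big(\frac1{[G:C_G(H)]}+\varepsilon\Big)+\Big(\frac{\alpha^4}4+\varepsilon\Big).$$
Thus $[G:C_G(H)]\le2/\alpha^4$, and $N_1=H\cap C_G(H)$ is an abelian normal subgroup of bounded index.

Take $\nu_1$ on $N_1$ from (F1) with error $\alpha/2$. There is $x$ with $\nu_1\{n:nx\in A_2\}\ge\alpha$. Choose $z\in N_1x\cap A_2$. Then $N_1x\cap A_2=N_2z$, where $N_2=\{n\in N_1:n^z=n^{-1}\}$ is a subgroup. A coset of $N_2$ has $\nu_1$-mass at least $\alpha$, so $[N_1:N_2]\le2/\alpha$. Let $N$ be the normal core of $N_2$ in $G$. $\square$

## 9. Proof of Corollary B

On a finite quotient, an admissible walk converges to the uniform distribution. So a coset of solutions of a finite-index subgroup forces $\liminf\mathbb P(R_n^3=1)>0$. If $\mathbb P(R_n^3=1)\to0$ for every admissible walk, all the assertions follow.

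Otherwise, Theorem A and (F7) give a torsion-free nilpotent normal subgroup $N$ of finite index. Call a coset of $N$ *full* if it is contained in $A$. Let $B$ be the set of elements of $A$ outside the full cosets. It is invariant under conjugation. We claim that $\sigma(B)=0$.

Let $e(t)$ be Mal'cev coordinates on $N$, with $t$ uniform in $[L]^h$, and let $x\in G$. If $Nx$ is full or $x^3\notin N$, then $Nx\cap B=\varnothing$. In the remaining case,
$$(e(t)x)^3=e(t)\cdot xe(t)x^{-1}\cdot x^2e(t)x^{-2}\cdot x^3$$
is a product of $3h$ factors $g^{t_i}$, with fixed $g\in N$, and one constant in $N$. By (F7), its coordinates are polynomials in $t$ of degree at most some $D$ independent of $x$. They do not all vanish identically, because $Nx$ is not full.

A nonzero polynomial of degree at most $D$ vanishes on a proportion at most $D/L$ of $[L]^h$. Letting $L\to\infty$ proves the claim.

By Lemma 3.1, $\mathbb P(R_n\in B)\to0$ for every admissible walk. Therefore
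$$\lim_{n\to\infty}\mathbb P(R_n^3=1)=\frac{\#\{\text{full cosets}\}}{[G:N]} .$$
This proves (1) and (2).

For (3), suppose $G$ is infinite. Then $(N/[N,N])\otimes\mathbb Q$ is a representation of the finite group $G/N$, of some dimension $r\ge1$. A full coset acts by an operator $\theta$ with $1+\theta+\theta^2=0$, so its trace is $-r/2$. Every other coset has trace at most $r$. The average trace is the dimension of the space of invariants, so
$$0\le-\frac r2\,p(G)+r\,(1-p(G)).$$
Hence $p(G)\le2/3$.

If $p(G)>7/9$, then $G$ is finite and $p(G)=|A|/|G|$, so (F8) applies. The examples in §1 show that both constants are optimal. $\square$

## 10. Proof of Theorem C

*Proof of (1).* Since $\mu(1)>0$, we can write $\mu=p\delta_1+(1-p)\mu'$ with $0<p<1$. Comparing binomial distributions gives $\|\mu^{*(n+j)}-\mu^{*n}\|_1\to0$ for each fixed $j$.

For fixed $g,h\in G$, choose $l$ with $g,h\in\operatorname{supp}\mu^{*l}$. The law of $gR_nh$ is at most $\mu^{*(n+2l)}/(\mu^{*l}(g)\mu^{*l}(h))$.

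Both statements extend to independent quadruples. Pass to a subsequence on which the metabelian law has probability tending to 1. It then still has probability tending to 1 after each variable is multiplied on both sides by fixed elements. Hence, for every finite $F\subseteq G$, there are $x,y,z,w\in G$ such that the law holds on all of
$$FxF\times FyF\times FzF\times FwF.\tag{8}$$

In any group,
$$[a,y]=[x^a,y^a]^{-1}[xa,y],\qquad [a,b]=[a,yb]\,\big([a,y]^b\big)^{-1}.$$
Substitute the first identity, for $y$ and for $yb$, into the second. This expresses $[a,b]$ as a product of four factors of the form $[g_1xg_2,\,g_3yg_4]^{\pm1}$, where the $g_i$ depend only on $a$ and $b$.

Given $a,b,c,e\in G$, express $[c,e]$ in the same way using $z,w$. Let $F$ contain all the coefficients that occur. By (8), every factor of $[a,b]$ commutes with every factor of $[c,e]$. So $G$ is metabelian.

*Proof of (2).* We use the disjoint-support idea of [1]. The commutators $[X_n,Y_n]$ and $[Z_n,W_n]$ lie in $\bigoplus_{\mathbb Z^5}H$. Their supports $I$ and $J$ have size $O(n)$.

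Let $v_n$ be the projection of $T_n$ to $\mathbb Z^5$. Then $[Z_n,W_n]^{T_n}$ has support $J-v_n$. Configurations with disjoint supports commute, so the law can fail only if $v_n\in J-I$.

The set $J-I$ has size $O(n^2)$ and is independent of $v_n$. The local limit theorem gives $\max_v\mathbb P(v_n=v)=O(n^{-5/2})$. So the law fails with probability $O(n^{-1/2})$. $\square$
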